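\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\bH{{\mathbb H}}
\def\TT{{\mathcal T}}\def\II{{\mathcal I}}\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}\def\HH{{\mathcal H}}
\def\1{{\bf 1}}\def\wh{\widehat}\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }\def\qed{{\hfill $\Box$\bigskip}}

\title{\Large\bf Minimal thinness in arbitrary open sets for symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is minimally thin at a Martin boundary point if the process conditioned to go to that point can avoid it. For a large class of purely discontinuous symmetric L\'evy processes we give a necessary and sufficient test, in terms of torsional rigidity. It applies to every Borel subset of every Greenian open set, at finite boundary points and at infinity. We deduce integral tests of Beurling--Dahlberg type that assume neither fatness of the open set nor a Hardy inequality.
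\end{abstract}

\section{Introduction}

Minimal thinness goes back to Lelong-Ferrand \cite{LF} and Na\"{\i}m \cite{N}. For the Laplacian there are two kinds of tests for it. Series of Wiener type characterize it; their version for NTA domains is due to Aikawa \cite{A}. Integral tests, beginning with Beurling \cite{Be} and Dahlberg \cite{Da}, give a necessary condition that is also sufficient for unions of Whitney cubes.

F\"ollmer \cite{Fo} extended the notion to Markov processes. Tests for jump processes were found by Kim, Song and Vondra\v{c}ek, first in the half-space \cite{KSV1} and then in \cite{KSV3}, which is the work closest to ours. They consider transient symmetric L\'evy processes with weak scaling in dimension $d\ge2$. At a finite boundary point of a $\kappa$-fat open set $D$ they prove a Wiener-type criterion involving the Green function of $D$. Assuming a local Hardy inequality, they derive an integral test \cite[Theorem 1.3]{KSV3}. At infinity they treat isotropic processes in half-space-like sets \cite[Theorem 1.7]{KSV3}. Analogous tests for other processes appear in \cite{KSV4,MV}. In arbitrary open sets, the minimal Martin boundary has been described through accessibility \cite{BKK,JK,KSV5}, and minimal thinness is known to be a local property \cite{KSV5}. To our knowledge no test for it has been available there.

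The purpose of this paper is to give such a test, and to use it to remove the geometric hypotheses from the integral tests. We first describe the setting.

Let $d\ge1$. Let $j$ be a strictly positive, non-increasing and (without loss of generality) left-continuous function on $(0,\infty)$ such that $\int_{\R^d}j(|y|)\,dy=\infty$ and
\begin{equation}\label{e:tail}
j(r)\le c\,j(r+1),\qquad r\ge1 .
\end{equation}
Let $X$ be a purely discontinuous symmetric L\'evy process in $\R^d$, transient or not, whose L\'evy density $J$ satisfies, for some $\gamma\ge1$,
\begin{equation}\label{e:J}
\gamma^{-1}j(|y|)\le J(y)\le\gamma j(|y|).
\end{equation}
The first of the next two conditions is always assumed. The second is used only at infinity.

\medskip\noindent
{\bf (A1)}: There is $c>0$ such that for $0<r\le1$,
\begin{equation}\label{e:A}
\int_{|y|<r}|y|^2j(|y|)\,dy\le c\,r^{d+2}j(r).
\end{equation}
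{\bf (A2)}: The inequality \eqref{e:A} holds for all $r>0$.

\medskip
Define a function $\Phi$ and a measure $\mu$ on $(0,\infty)$ by
$$
\Phi(r)=\Big(\int_{\R^d}j(|y|\vee r)\,dy\Big)^{-1},\qquad \mu([r,\infty))=j(r).
$$
Some applications use the stronger hypotheses of \cite{KSV3}. They concern the function $\Psi$ given by $\Psi(|\xi|)=\int(1-\cos\xi\cdot y)j(|y|)\,dy$.

\medskip\noindent
{\bf (H1)}: There are $0<\delta_1\le\delta_2<1$ and $c>0$ such that $c^{-1}\lambda^{2\delta_1}\le\Psi(\lambda t)/\Psi(t)\le c\lambda^{2\delta_2}$ for $\lambda,t\ge1$.

\noindent
{\bf (H2)}: The same holds for $\lambda\ge1$ and all $t>0$.

\medskip
Under (H1) we have, by \cite{BGR1} (see also \cite[Sections 1 and 4]{KSV3}),
\begin{equation}\label{e:jPhi}
r^dj(r)\asymp\Psi(1/r)\asymp1/\Phi(r)
\end{equation}
for bounded $r$, and under (H2) for all $r$. In particular (H1) implies (A1), and (H2) implies (A2). Condition (A1) also admits densities with $j(r)\asymp r^{-d}$ near $0$, such as those of geometric stable processes, for which (H1) fails.

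For a Borel set $A$ put $\tau_A=\inf\{t>0:X_t\notin A\}$ and $T_A=\tau_{A^c}$. The \emph{torsional rigidity} of a bounded Borel set $A$ is
$$
\TT(A)=\int_A\E_x[\tau_A]\,dx .
$$

Let $D$ be an open set that is Greenian, meaning that its Green function $G_D$ is finite off the diagonal. This is automatic if $D$ is bounded or $X$ is transient. Let $M_D$ be the Martin kernel based at $x_0\in D$. The balayage onto a Borel set $E\subset D$ of a function $u$, excessive for the killed process, is
$$
\wh R^E_u(x)=\E_x[u(X_{T_E});T_E<\tau_D].
$$
The set $E$ is \emph{minimally thin} at a minimal Martin boundary point $\xi$ if $\wh R^E_{M_D(\cdot,\xi)}\ne M_D(\cdot,\xi)$.

A Martin boundary point $\xi$ is \emph{associated with} $z\in\partial D\cup\{\infty\}$ if some sequence in $D$ tends to $\xi$ in the Martin topology and to $z$ in the Euclidean one. Every $\xi$ is associated with some $z$. To treat both kinds of $z$ together, we put
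\begin{align*}
&B_r=B(z,r),\quad\rho(x)=|x-z|,\quad I_z=(0,1)&&\text{if }z\in\partial D,\\
&B_r=B(0,r),\quad\rho(x)=|x|,\quad I_z=[1,\infty)&&\text{if }z=\infty .
\end{align*}
\emph{When $z=\infty$ we assume that $D$ is unbounded and that {\rm(A2)} holds. The phrase ``weak scaling holds'' means {\rm(H1)} if $z\in\partial D$ and {\rm(H2)} if $z=\infty$.} For a Borel set $E\subset D$ let
$$
\II_z(E)=\int_{I_z}\Big[\TT(D\cap B_r)-\TT\big((D\setminus E)\cap B_r\big)\Big]\,\mu(dr).
$$
Our main result is the following.

\begin{thm}\label{t:main}
Let $D\subset\R^d$ be any Greenian open set and let $z\in\partial D\cup\{\infty\}$.

\noindent(1) A minimal Martin boundary point is associated with $z$ if and only if $\II_z(D)=\infty$. It is then the only Martin boundary point associated with $z$, and we denote it by $z$.

\noindent(2) In that case, a Borel set $E\subset D$ is minimally thin at $z$ if and only if $\II_z(E)<\infty$.

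\noindent If weak scaling holds, the condition $\II_z(E)<\infty$ is equivalent to
\begin{equation}\label{e:test}
\int_{I_z}\frac{\TT(D\cap B_r)-\TT((D\setminus E)\cap B_r)}{\TT(B_r)}\,\frac{dr}r<\infty .
\end{equation}
\end{thm}

The test involves neither $G_D$ nor $M_D$. Part (1) is a scale-by-scale form of the accessibility theorems of \cite{BKK,JK,KSV5}. Part (2) comes from a quantitative statement, Proposition \ref{p:martin}: minus the logarithm of the probability that the conditioned process avoids a set near $z$ is comparable to an integral of the above form.

We turn to integral tests. Let $\EE(v,v)=\frac12\iint(v(x)-v(y))^2J(x-y)\,dx\,dy$, and let $\FF_D$ be the domain of the Dirichlet form of $X$ killed on leaving $D$. Write $\delta_D(x)={\rm dist}(x,D^c)$. Whitney cubes $Q$ of $D$ satisfy ${\rm diam}\,Q\le{\rm dist}(Q,D^c)\le4\,{\rm diam}\,Q$.

\begin{defn}
A Borel function $V\ge0$ on $D$ is a Hardy weight at $z$ if there are $c>0$ and a neighborhood $N$ of $z$ such that $\EE(v,v)\ge c\int_{D\cap N}v^2V\,dx$ for all $v\in\FF_D$.
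\end{defn}

\begin{thm}\label{t:int}
Let $D$ be Greenian, let $\II_z(D)=\infty$, and let $E\subset D$ be Borel.

\noindent(1) If $E$ is minimally thin at $z$ and $V$ is a Hardy weight at $z$, then for some neighborhood $N$ of $z$,
$$
\int_{E\cap N}G_D(x,x_0)M_D(x,z)V(x)\,dx<\infty .
$$
(2) If $E$ is a union of Whitney cubes of $D$ and is not minimally thin at $z$, then for every neighborhood $N$ of $z$,
$$
\int_{E\cap N}G_D(x,x_0)M_D(x,z)\,\frac{dx}{\Phi(\delta_D(x))}=\infty .
$$
\end{thm}

Take $V=1/\Phi(\delta_D)$. In the situations considered in \cite{KSV3}, the integrand is then comparable near $z$ to those of \cite[Theorems 1.3 and 1.7]{KSV3}, by \cite[Theorem 3.2 and Lemma 7.4]{KSV3}. So Theorem \ref{t:int} extends both results to all open sets.

Without the Hardy inequality, the conclusion of part (1) can fail for this $V$, even in a $\kappa$-fat set (Remark \ref{r:ex}). The hypothesis disappears once $\delta_D$ is replaced by a quantity that the process can detect. For $x\in D$ put
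$$
s(x,r)=\E_x[\tau_{D\cap B(x,r)}],\qquad V_D(x)=\sup_{t>0}\frac{\P_x(\tau_D\le t)^2}{t},\qquad \theta(x,r)=\frac{\TT(D\cap B(x,r))}{\TT(B(x,r))}.
$$

\begin{defn}\label{d:ball}
Let $0<\eta<1$. A ball $B(x,r)$ with $x\in D$ and $r\le\rho(x)/20$ is an $\eta$-Whitney ball if $\theta(x,r)\ge\eta$ and, in addition, either $\theta(x,r)\le1-\eta$ or $r\ge\eta\rho(x)$.
\end{defn}

For small $\eta$, depending only on $X$, every point of $D$ near $z$ is the center of such a ball (Remark \ref{r:ex}).

\begin{thm}\label{t:free}
Suppose that $d\ge2$ and that weak scaling holds. Let $D$ be Greenian with $\II_z(D)=\infty$. Let $N=B(z,1/4)$ if $z\in\partial D$, and $N=\{|x|>1\}$ if $z=\infty$.

\noindent(1) If a Borel set $E\subset D$ is minimally thin at $z$, then
\begin{equation}\label{e:free}
\int_{E\cap N}j(\rho(x))\,s(x,\rho(x))^2\Big(V_D(x)+\frac1{\Phi(\rho(x))}\Big)dx<\infty .
\end{equation}
(2) Conversely, let $E$ be the intersection of $D$ with a union of $\eta$-Whitney balls, for a fixed $\eta$. If \eqref{e:free} holds, then $E$ is minimally thin at $z$.
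\end{thm}

In smooth sets the test is explicit. Call $D$ a $C^{1,\rm Dini}$ open set if, in a ball of fixed radius about each boundary point and in suitable orthonormal coordinates, it is the region above the graph of a function whose gradient has a fixed non-decreasing modulus of continuity $\ell_0$ with $\int_0^1\ell_0(t)\,dt/t<\infty$. A $C^{1,\rm Dini}$ cone is a dilation-invariant open set whose boundary meets the unit sphere and has this property at the points of that sphere.

\begin{corollary}\label{c:smooth}
Suppose that $d\ge2$, that weak scaling holds, and that one of the following is true:

(i) $D$ is a Greenian $C^{1,\rm Dini}$ open set and $z\in\partial D$;

(ii) $D$ is a $C^{1,\rm Dini}$ open set, $\{x_d>1\}\subset D\subset\{x_d>0\}$, and $z=\infty$;

(iii) $D$ is a Greenian $C^{1,\rm Dini}$ cone and $z\in\{0,\infty\}$.

\noindent Let $N$ be as in Theorem \ref{t:free}. If a Borel set $E\subset D$ is minimally thin at $z$, then
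$$
\int_{E\cap N}\rho(x)^{-d}\,dx<\infty .
$$
The converse holds when $E$ is a union of Whitney cubes of $D$.
\end{corollary}

Cases (i) and (ii) are proved in \cite[Corollaries 1.5 and 1.8]{KSV3} for $C^{1,1}$ sets and $\gamma=1$, and case (i) also for a half-space and any $\gamma$. Cones at infinity are left aside there.

We do not know whether (A1) can be weakened in Theorem \ref{t:main}. Some dominance of the jumps is needed, since for Brownian motion a point of a slit carries two minimal boundary points.

The proof of Theorem \ref{t:main} does not use quasi-additivity of capacity. We remove $E$ from $D$ gradually, by killing the process on $E$ at a rate $\lambda$ that grows from $0$ to $\infty$. The $\lambda$-derivative of the logarithm of the Green function turns out to be comparable to the $\lambda$-derivative of $\int\TT(D\cap B_r)\,\mu(dr)$. The estimate behind this, uniform in the open set and in the killing, is proved in Section \ref{s:green}. We integrate it in Section \ref{s:comp} and pass to Martin kernels in Section \ref{s:martin}. Theorem \ref{t:main} is proved in Section \ref{s:thin}, Theorems \ref{t:int} and \ref{t:free} in Section \ref{s:int}, and Corollary \ref{c:smooth} in Section \ref{s:smooth}.

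The letter $c$ denotes positive finite constants that may change from line to line, and $f\asymp g$ means $c^{-1}g\le f\le cg$. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $\overline B(x,r)$ for a closed ball.

\section{Green function estimates}\label{s:green}

Fix $R_0\in[1,\infty]$, where $R_0=\infty$ is allowed only under (A2). All radii below are bounded by fixed multiples of $R_0$. Since $j>0$, \eqref{e:A} holds for all such radii. In this section and the next, constants depend only on $d,j,\gamma,R_0$.

Restricting the integral in \eqref{e:A} to $|y|<r/2$ gives $j(r/2)\le cj(r)$. Put $j_r(y)=j(|y|\vee r)$. By this doubling property and \eqref{e:tail}, there is $m>0$ such that
\begin{equation}\label{e:jr}
j_a(y')\le c\,(r/a)^mj_r(y),\qquad a\le r,\quad|y-y'|\le r .
\end{equation}
The function $\Phi$ is non-decreasing. By its definition and \eqref{e:A},
\begin{equation}\label{e:Phi}
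\Phi(2r)\le c\Phi(r),\qquad r^dj(r)\Phi(r)\le c,\qquad\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)J(y)\,dy\asymp\frac1{\Phi(r)} .
\end{equation}
Pruitt's estimates \cite{P} therefore give
\begin{equation}\label{e:pruitt}
\E_x[\tau_{B(x,r)}]\asymp\Phi(r),\qquad\P_x(\tau_{B(x,r)}\le t)\le\frac{ct}{\Phi(r)},\qquad\TT(B(x,r))\asymp r^d\Phi(r).
\end{equation}
The L\'evy measure is infinite and absolutely continuous, so $X$ has transition densities $p_t$ \cite[Theorem 27.7]{S}.

Let $q\ge0$ be a bounded Borel function and $e_q(t)=\exp(-\int_0^tq(X_u)\,du)$. \emph{Throughout this section the process is also killed at rate $q$, and no constant depends on $q$.} Thus, for an open set $U$, $G_U$ is the symmetric Green kernel of $f\mapsto\E_x\int_0^{\tau_U}e_q(t)f(X_t)\,dt$, set to zero off $U\times U$. We write $s_U=G_U\1$ and, for a fixed open set $D$, $s(x,r)=s_{D\cap B(x,r)}(x)$.

For bounded $U$ let $H_Uf(x)=\E_x[e_q(\tau_U)f(X_{\tau_U})]$ if $x\in U$, and $H_Uf=f$ off $U$. If $f\ge0$ vanishes on $\overline U$, the L\'evy system gives
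\begin{equation}\label{e:IW}
H_Uf(x)=\int_UG_U(x,v)\int J(y-v)f(y)\,dy\,dv,\qquad x\in U .
\end{equation}
For a ball $B$, let $\HH(B)$ be the class of Borel functions $u:\R^d\to[0,\infty]$ with $u=0$ on $B\setminus D$ and $u=H_{D\cap B}u$. By the strong Markov property, $\HH(B)\subset\HH(B')$ for $B'\subset B$. Moreover, for open $U$ with $D\cap B\subset U\subset D$, the class $\HH(B)$ contains
$$
s_U-s_{D\cap B}=H_{D\cap B}s_U\qquad\text{and}\qquad G_U(v,\cdot)-G_{D\cap B}(v,\cdot)=H_{D\cap B}G_U(v,\cdot).
$$

\begin{lemma}\label{l:exit}
Let $x\in D$, $U=D\cap B(x,r)$ and $t\ge r$. Then
$$
\E_x[e_q(\tau_U);X_{\tau_U}\notin B(x,r)]\le c\,\frac{s(x,r)}{\Phi(r)},\qquad s(x,r)\le s(x,t)\le c\,\frac{\Phi(t)}{\Phi(r)}\,s(x,r).
$$
\end{lemma}

\pf Take a smooth $\psi$ with $0\le\psi\le1$, $\psi(x)=0$, $\psi=1$ off $B(x,r)$, and second derivatives bounded by $cr^{-2}$. By \eqref{e:Phi} and the symmetry of $J$, the generator $\mathcal L$ of $X$ satisfies $|\mathcal L\psi|\le c/\Phi(r)$. Dynkin's formula $H_U\psi(x)=G_U(\mathcal L\psi-q\psi)(x)$ gives the first claim.

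For the second, put $f=s_{D\cap B(x,t)}$. Then $s(x,t)=s(x,r)+H_Uf(x)$, while $f\le c\Phi(t)$ and $f=0$ on $B(x,r)\setminus U$. \qed

In particular $s(x,r)\asymp s(x,t)$ when $r\asymp t$. We use this without comment.

Next comes the uniform boundary Harnack principle in factorized form. Such results originate in \cite{BKK}. See \cite{KSV2} for (H1), \cite{BKuK} for general jump processes, and \cite{GK} for isotropic processes under \eqref{e:A}. We include a proof because uniformity in $q$ is essential here. Its second step is the usual argument from those papers.

\begin{prop}\label{p:bhp}
Let $z\in\R^d$ and $u\in\HH(B(z,r))$. Then
$$
u(x)\asymp s(x,r)\int_{\R^d}j_r(y-z)u(y)\,dy,\qquad x\in D\cap\overline B(z,r/2).
$$
\end{prop}

\pf Passing to the ball $B(x,r/2)$ and using \eqref{e:jr}, we may assume that $x=z=0$. Write $B=B(0,r)$. Since $H_{D\cap B}(u\wedge n)\uparrow u$, we may also assume that $u$ is bounded. Put $\Lambda=\int j_ru<\infty$.

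{\it Step 1.} We show that
\begin{equation}\label{e:sup}
u\le c\,\Phi(r)\Lambda\quad\text{on }B(0,r/2).
\end{equation}
Because $e_q\le1$ and $u=0$ on $B\setminus D$, we have $u(v)\le\E_v[u(X_\tau)]$ for $v\in B$ and every stopping time $\tau\le\tau_B$.

Fix $v\in B$ and $L\ge1$, and put $a=(r-|v|)/(2L+2)$. Write $X=Y+Z$ with $Y,Z$ independent, where $Z$ is compound Poisson, $Z_0=0$, and the L\'evy density of $Z$ equals $\gamma^{-1}j(a)$ on $B(0,a)$ and $J$ elsewhere. This density is comparable to $j_a$. So the first jump time $\sigma$ of $Z$ has mean comparable to $\Phi(a)$, and the first jump has density at most $c\Phi(a)j_a$. The process $Y$ is a martingale with jumps of size at most $a$, and $\E_v|Y_\sigma-v|^2\le ca^2$ by \eqref{e:Phi}.

Let $\tau$ be the exit time of $Y$ from $B(v,La)$. Doob's inequality gives $\P_v(\tau\le\sigma)\le cL^{-2}$. Stopping at $\sigma\wedge\tau$ and using \eqref{e:jr}, we obtain
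$$
u(v)\le cL^{-2}\sup_{\overline B(v,(L+1)a)}u+c\,(r/a)^m\Phi(r)\Lambda .
$$
On $\overline B(v,(L+1)a)$ we have $r-|y|\ge(r-|v|)/2$. Hence the finite number $S=\sup_{v\in B}(1-|v|/r)^mu(v)$ satisfies
$$
S\le c\,2^mL^{-2}S+c\,(2L+2)^m\Phi(r)\Lambda .
$$
A large $L$ gives \eqref{e:sup}.

{\it Step 2.} Let $U=D\cap B(0,r/4)$, and split $u(0)=H_Uu(0)$ according to the position of $X_{\tau_U}$. Positions in $B(0,r/4)$ contribute nothing. The other positions in $B(0,r/2)$ contribute at most $cs(0,r)\Lambda$, by \eqref{e:sup} and Lemma \ref{l:exit}. So do the remaining ones, by \eqref{e:IW} and \eqref{e:jr}. This is the upper bound.

By \eqref{e:sup} and \eqref{e:Phi}, $\int_{B(0,\eps r)}j_ru\le c\eps^d\Lambda\le\Lambda/2$ for a small constant $\eps$. Now \eqref{e:IW} for $D\cap B(0,\eps r)$ and \eqref{e:jr} give
$$
u(0)\ge c\,s(0,\eps r)\int_{|y|>\eps r}j_ru\ge c\,s(0,r)\Lambda .
$$
\qed

For Greenian $D$ it follows that $G_D(v,\cdot)$ is strictly positive and locally bounded on $D\setminus\{v\}$. If $q=0$ and $B(z,r)\subset D$, then \eqref{e:sup}, \eqref{e:pruitt} and the L\'evy system give $|u-p_t*(u\1_{B(z,r/4)})|\le ct\Lambda$ on $B(z,r/8)$. So harmonic functions are continuous, and families of them with bounded $\Lambda$ are equicontinuous.

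\begin{corollary}\label{c:ratio}
Let $B=B(z,r)$. Let $f=s_U$ with $U$ bounded, open and $D\cap B\subset U\subset D$, or let $f=G_D(v,\cdot)$ with $D$ Greenian and $v\in D\setminus B$. Then
$$
\frac{f(x)}{f(y)}\asymp\frac{s(x,r)}{s(y,r)},\qquad x,y\in D\cap\overline B(z,r/2).
$$
\end{corollary}

\pf Apply Proposition \ref{p:bhp} to $s_U-s_{D\cap B}$ or to $G_D(v,\cdot)$. Note that $s(x,r/2)\le s_{D\cap B}(x)\le s(x,2r)$. \qed

From here to the end of Section \ref{s:comp}, fix a center $z\in\R^d$ and $0<R\le R_0$. Put $D_t=D\cap B(z,t)$ and $s_t=s_{D_t}$. If $R<\infty$, let $\mu_R$ be the restriction of $\mu$ to $(0,R)$ plus an atom of mass $j(R)$ at $R$. Let $\mu_\infty=\mu$ and $D_\infty=D$. Then $\mu_R([t,\infty))=j(t)$ for $t\le R$. Define
$$
\omega_R(w)=\int s_t(w)^2\,\mu_R(dt).
$$
Deriving Green function estimates from the boundary Harnack principle is an idea of Bogdan \cite{B}. The following version needs no interior reference points.

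\begin{thm}\label{t:3G}
Let $D$ be Greenian, and let $x,y,w\in D$ satisfy
\begin{equation}\label{e:shell}
2|y-z|<|w-z|<\tfrac14\big(|x-z|\wedge R\big).
\end{equation}
Then
$$
c^{-1}\omega_R(w)\le\frac{G_D(x,w)G_D(w,y)}{G_D(x,y)}\le c\,(1+A)\,\omega_R(w).
$$
Here $A=A(D,z,R)<\infty$ does not depend on $q,x,y,w$, and $A=0$ if $D=D_R$.
\end{thm}

\pf Let $z=0$, $r=|w|$ and $\beta=s(w,r)/s(y,r)$. By Corollary \ref{c:ratio} in $B(0,2r)$,
\begin{equation}\label{e:beta}
\frac{G_D(x,w)}{G_D(x,y)}\asymp\beta\asymp\frac{s_t(w)}{s_t(y)},\qquad t\ge2r .
\end{equation}
It remains to estimate $\beta G_D(w,y)$.

Choose $t_0\in[2r,4r)$ and put $t_k=2^kt_0$. If $R<\infty$, we choose $t_0$ so that $t_n=R$ for some $n$, and the sums below run over $0\le k<n$. Otherwise they run over $k\ge0$. Put
$$
a_k=s_{t_k}(w),\qquad\Gamma_k=G_{D_{t_{k+1}}}-G_{D_{t_k}} .
$$
The function $\Gamma_k(w,\cdot)$ belongs to $\HH(B(0,t_k))$, vanishes off $B(0,t_{k+1})$, and has integral $a_{k+1}-a_k$. Proposition \ref{p:bhp}, \eqref{e:beta} and $a_{k+1}\asymp a_k$ give
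$$
\beta\,\Gamma_k(w,y)\asymp\beta\,s_{t_k}(y)j(t_k)(a_{k+1}-a_k)\asymp j(t_k)(a_{k+1}^2-a_k^2).
$$
Likewise $G_{D_{t_0}}(w,\cdot)\in\HH(B(y,r/4))$ has integral $a_0$, so $\beta G_{D_{t_0}}(w,y)\asymp j(t_0)a_0^2$. Summing,
\begin{equation}\label{e:sum}
\beta\,G_{D_R}(w,y)\asymp j(t_0)a_0^2+\sum_kj(t_k)(a_{k+1}^2-a_k^2).
\end{equation}
The function $t\mapsto s_t(w)$ is non-decreasing and vanishes for $t\le r$. Thus for $t\le R$,
$$
a_0^2\1_{\{t\ge t_0\}}+\sum_k(a_{k+1}^2-a_k^2)\1_{\{t\ge t_{k+1}\}}\le s_t(w)^2\le a_0^2\1_{\{t\ge r\}}+\sum_k(a_{k+1}^2-a_k^2)\1_{\{t\ge t_k\}} .
$$
Integrating against $\mu_R$ shows that the right side of \eqref{e:sum} is comparable to $\omega_R(w)$. This proves the lower bound, and the whole theorem when $D=D_R$.

Let $R<\infty$ and $\Gamma=G_D-G_{D_R}$. Proposition \ref{p:bhp}, applied in each variable, gives
\begin{equation}\label{e:far}
\Gamma(w,y)\asymp s_R(w)s_R(y)\iint j_R(v)j_R(v')\Gamma(v,v')\,dv\,dv'.
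\end{equation}
The kernel $\Gamma=H_{D_R}G_D$ is largest when $q=0$. Denote the double integral for $q=0$ by $Aj(R)$. It is finite by \eqref{e:far}, since $D$ is Greenian. For every $q$ we then get $\beta\Gamma(w,y)\le cAj(R)s_R(w)^2\le cA\,\omega_R(w)$. \qed

\section{Comparison of Green functions}\label{s:comp}

From now on $q=0$ unless stated otherwise. Let $E\subset D$ be Borel. The points of $E$ that are not regular for $E$ form a semipolar set \cite[II.3]{BG}, which has Lebesgue measure zero. Hence
\begin{equation}\label{e:Delta}
\Delta_E(t):=\TT(D_t)-\TT(D_t\setminus E)=\int_{D_t}\E_v\big[(\tau_{D_t}-T_E)^+\big]\,dv .
\end{equation}
This is non-decreasing in $t$ and in $E$, and countably subadditive in $E$. Put
$$
W_R(E)=\int\Delta_E(t)\,\mu_R(dt).
$$
The next theorem is the central estimate of the paper. Exponential bounds for perturbed Green functions are familiar for Schr\"odinger operators; see, for example, \cite{GH}. Here the exponent is determined up to constants for an arbitrary obstacle.

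\begin{thm}\label{t:comp}
Let $D$ be Greenian, let $x\ne y$ be points of $D$, and put $u=G_D(\cdot,y)$. Let $S$ be the set of $w\in D$ satisfying \eqref{e:shell}. For every Borel set $E\subset S$,
\begin{equation}\label{e:comp}
c^{-1}W_R(E)\le-\log\Big(1-\frac{\wh R^E_u(x)}{u(x)}\Big)\le c\,(1+A)\,W_R(E).
\end{equation}
\end{thm}

\pf {\it Step 1.} Let $E=O$ be open with compact closure in $S$. A superscript $\lambda$ will refer to the killing rate $q=\lambda\1_O$. Put
$$
F(\lambda)=G^\lambda_D(x,y),\qquad f_t(\lambda)=\int s^\lambda_t(v)\,dv .
$$
Both $G_D(x,\cdot)$ and $u$ are bounded on $O$. The resolvent identity $G^\lambda-G^{\lambda'}=(\lambda'-\lambda)G^\lambda\1_OG^{\lambda'}$ and symmetry show that $F$ and $f_t$ are continuously differentiable, with
$$
-F'(\lambda)=\int_OG^\lambda_D(x,w)G^\lambda_D(w,y)\,dw,\qquad-f_t'(\lambda)=\int_Os_t^\lambda(w)^2\,dw .
$$
Integrating the estimate of Theorem \ref{t:3G} over $w\in O$ therefore yields
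\begin{equation}\label{e:der}
c^{-1}\int(-f_t'(\lambda))\,\mu_R(dt)\le-\frac{F'(\lambda)}{F(\lambda)}\le c\,(1+A)\int(-f_t'(\lambda))\,\mu_R(dt).
\end{equation}

As $O$ is open and the paths are right-continuous, $e_{\lambda\1_O}(t)\to\1_{\{t\le T_O\}}$ when $\lambda\to\infty$. Thus $f_t(0)-f_t(\lambda)\to\Delta_O(t)$. Since $u$ is bounded and continuous near $\overline O$, we also have
$$
F(0)-F(\lambda)=\E_x\int_0^{\tau_D}u(X_t)\,d\big(-e_{\lambda\1_O}(t)\big)\longrightarrow\wh R^O_u(x).
$$
Integrating \eqref{e:der} over $\lambda\in(0,\infty)$ gives \eqref{e:comp} for $O$. Moreover $F(\lambda)\ge G_{D\setminus\overline O}(x,y)>0$, so $W_R(O)<\infty$.

{\it Step 2.} Let $E=K$ be compact, and let $O_n$ be its open $1/n$-neighborhood, with $n$ large. By quasi-left-continuity, $T_{O_n}\uparrow T_K$ and, on $\{T_K<\infty\}$, $X_{T_{O_n}}\to X_{T_K}$. This holds $\P_v$-a.s. for every $v\notin K$ and for almost every $v\in K$. If $T_{O_n}<\tau_D$ for all $n$ and $T_K<\infty$, then $T_K<\tau_D$, because $X_{T_K}\in D$. The event that $T_{O_n}<\tau_D$ for all $n$ and $T_K=\infty$ is null, because the transient killed process eventually leaves each compact subset of $D$.

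Dominated convergence now gives $\wh R^{O_n}_u(x)\to\wh R^K_u(x)$ and $W_R(O_n)\to W_R(K)$. So \eqref{e:comp} holds for $K$.

{\it Step 3.} Let $E$ be Borel. By Hunt's approximation theorem \cite[I.10]{BG}, there are increasing compact sets $K_n\subset E$ with $T_{K_n}\downarrow T_E$ almost surely, under $\P_x$ and under $\P_v$ for almost every $v$. Then $W_R(K_n)\uparrow W_R(E)$. Since $u$ is excessive, also $\wh R^{K_n}_u(x)\uparrow\wh R^E_u(x)$. \qed

The following consequence compares the boundary decay in two open sets.

\begin{corollary}\label{c:exit}
Let $D'\subset D$ be open sets, $x\in D'$, and
$$
W=\int_{(0,r)}\big[\TT(D\cap B(x,t))-\TT(D'\cap B(x,t))\big]\,\mu(dt).
$$
Then
$$
c^{-1}e^{W/c}\le\frac{\E_x[\tau_{D\cap B(x,r)}]}{\E_x[\tau_{D'\cap B(x,r)}]}\le c\,e^{cW}.
$$
\end{corollary}

\pf Choose $x^*$ with $|x^*-x|=6r$. Let $U=(D\cap B(x,r))\cup B(x^*,r)$, and define $U'$ in the same way from $D'$. Apply Theorem \ref{t:comp} in $U$ with center $x$, $R=8r$, the pair of points $(x^*,x)$, and $E=U\setminus U'$.

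Here $A=0$, and the middle term of \eqref{e:comp} is $\log\big(G_U(x^*,x)/G_{U'}(x^*,x)\big)$. By \eqref{e:Phi} and \eqref{e:pruitt}, $0\le W_R(E)-W\le j(r)\TT(B(x,8r))\le c$. Finally, Proposition \ref{p:bhp} gives $G_U(x^*,x)\asymp j(r)\Phi(r)\E_x[\tau_{D\cap B(x,r)}]$, and similarly for $U'$. \qed

We shall also need an upper bound for balls.

\begin{lemma}\label{l:ball}
Let $x\in D$, $F=D\cap\overline B(x,r)$ and $y\in F$. Then
$$
\Delta_F(t)\le c\,r^d\Phi(r)\frac{s_t(y)^2}{s(y,r)^2},\qquad t\ge|x-z|+4r .
$$
If $r\le\frac34|x-z|$ and $4|x-z|\le R$, then $W_R(F)\le c\,r^d\Phi(r)\,\omega_R(y)/s(y,r)^2$.
\end{lemma}

\pf Put $\kappa=s_t(y)/s(y,r)$ and $U=D\cap B(x,2r)$. By Corollary \ref{c:ratio} in $B(x,4r)$, we have $s_t\asymp\kappa\,s(\cdot,r)$ on $U$. On $F$ we have $s(\cdot,r)\le G_{D_t}\1_U$, and the last function is excessive in $D_t$. Hence
$$
\E_v[(\tau_{D_t}-T_F)^+]=\E_v[s_t(X_{T_F});T_F<\tau_{D_t}]\le c\kappa\,G_{D_t}\1_U(v).
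$$
Integrating in $v$ gives $\Delta_F(t)\le c\kappa\int_Us_t\le c\kappa^2r^d\Phi(r)$.

For the second claim let $a=|x-z|$. The function $\Delta_F$ is non-decreasing and vanishes on $(0,a/4]$, and $j(a/4)\le cj(4a)$. So $W_R(F)\le c\int_{[4a,\infty)}\Delta_F\,d\mu_R$, and the first claim applies. \qed

\section{Martin kernel and estimates}\label{s:martin}

Let $D$ be Greenian and $M_D(x,y)=G_D(x,y)/G_D(x_0,y)$. We use the following facts from the general theory \cite{KW,Fo}; see \cite[Chapter 9]{AG} for the classical case.

\begin{itemize}
\item A Martin boundary point $\xi$ is determined by its kernel $M_D(\cdot,\xi)$. This kernel is excessive and is the limit of $M_D(\cdot,y)$ as $y\to\xi$. The convergence is pointwise, by the equicontinuity noted in Section \ref{s:green}.
\item Every nonnegative harmonic function of the killed process is an integral of the kernels of minimal points.
\item A Borel set $E$ is minimally thin at a minimal point $\xi$ if and only if $\wh R^E_{M_D(\cdot,\xi)}$ is a potential. In particular, finite unions of minimally thin sets are minimally thin, and so is any set on which $M_D(\cdot,\xi)\le cG_D(\cdot,y)$ for some $y\in D$.
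\end{itemize}

We return to the notation of the introduction, with $z\in\partial D\cup\{\infty\}$. By compactness, some Martin boundary point $\xi$ is associated with $z$. Fix one, not necessarily minimal, and a sequence $y_k\in D$ tending to both $\xi$ and $z$. Put $h=M_D(\cdot,\xi)$. Constants may now depend on $D$, $z$ and $x_0$.

\begin{lemma}\label{l:away}
(1) For each neighborhood $N$ of $z$ there are $y^*\in D\cap N$ and $c=c(N)$ such that $M_D(\cdot,y_k)\le cG_D(\cdot,y^*)$ on $D\setminus N$ for all large $k$. Hence, if $\xi$ is minimal, $D\setminus N$ is minimally thin at $\xi$. This part does not require {\rm(A2)} when $z=\infty$.

\noindent(2) The kernels of any two Martin boundary points associated with $z$ are strictly positive and comparable on $D$. In particular, at most one of these points is minimal.
\end{lemma}

\pf Let $z\in\partial D$, and take $t\le1$ with $x_0\notin B_t$. Corollary \ref{c:ratio} gives $M_D(x,y)\asymp M_D(x,y')$ for $x\in D\setminus B_t$ and $y,y'\in D\cap B_{t/2}$.

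Let $z=\infty$, and take $t$ with $x_0\in B_{t/2}$. Then the same relation holds for $x\in D\cap B_{t/2}$ and $y,y'\in D\setminus B_t$.

Part (1) follows from one suitable value of $t$, for which a finite $R_0$ suffices. Under our standing assumptions the comparison constants do not depend on $t$, which gives (2). \qed

If $z\in\partial D$, we use Sections \ref{s:green} and \ref{s:comp} with center $z$ and $R=R_0=1$. If $z=\infty$, we use them with center $0$ and $R=R_0=\infty$. We write $W=W_R$ and $\omega=\omega_R$. For $x\in D$ define a neighborhood of $z$ by
$$
N_x=B\big(z,\tfrac14(|x-z|\wedge1)\big)\ \text{ if }z\in\partial D,\qquad N_x=\{w:|w|>2|x|\}\ \text{ if }z=\infty .
$$

\begin{prop}\label{p:martin}
Let $x\in D$. For $w\in D\cap N_x$ and Borel sets $E\subset D\cap N_x$,
\begin{align}
\frac{G_D(x,w)h(w)}{h(x)}&\asymp\omega(w),\label{e:GM}\\
-\log\Big(1-\frac{\wh R^E_h(x)}{h(x)}\Big)&\asymp W(E).\label{e:avoid}
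\end{align}
\end{prop}

\pf If $z\in\partial D$, apply Theorem \ref{t:3G} to the pair $(x,y_k)$. If $z=\infty$, apply it to the pair $(y_k,x)$. Letting $k\to\infty$ gives \eqref{e:GM}.

Let $K\subset D\cap N_x$ be compact. For large $k$, the quantity
$$
1-\frac{\wh R^K_{M_D(\cdot,y_k)}(x)}{M_D(x,y_k)}=\frac{G_{D\setminus K}(x,y_k)}{G_D(x,y_k)}
$$
is symmetric in $x$ and $y_k$. So in both cases Theorem \ref{t:comp} shows that minus its logarithm is comparable to $W(K)$. By Lemma \ref{l:away}(1), the functions $M_D(\cdot,y_k)$ are uniformly bounded on $K$ for large $k$. Dominated convergence gives \eqref{e:avoid} for $K$. Step 3 of the proof of Theorem \ref{t:comp} extends it to Borel sets. \qed

\section{Minimal thinness at a finite Martin boundary point and at infinity}\label{s:thin}

We first check that the test only sees the part of $E$ near $z$.

\begin{lemma}\label{l:local}
Let $N=B_r$ with $r\le1$ if $z\in\partial D$, and $N=\R^d\setminus\overline{B_r}$ with $r\ge1$ if $z=\infty$. Then $\II_z(E)<\infty$ if and only if $W(E\cap N)<\infty$.
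\end{lemma}

\pf If $z\in\partial D$, then $\Delta_E=\Delta_{E\cap N}$ on $(0,r]$. The radii in $[r,1]$ contribute a finite amount to either integral.

If $z=\infty$, then
$$
W(E\cap N)=\II_z(E\cap N)\le\II_z(E)\le\II_z(E\cap N)+\II_z(D\setminus N).
$$
Pick $w\in D\cap N_{x_0}$, so that $\omega(w)<\infty$ by \eqref{e:GM}. Lemma \ref{l:ball}, applied to a ball about $w$ containing $D\setminus N$, gives $\Delta_{D\setminus N}(t)\le c(w,r)\,s_t(w)^2$ for large $t$. Hence $\II_z(D\setminus N)<\infty$. \qed

From now on, neighborhoods of $z$ are taken of the form in Lemma \ref{l:local}.

\medskip\noindent{\bf Proof of Theorem \ref{t:main}:} Let $\xi$ and $h$ be as in Section \ref{s:martin}. If $\II_z(E)=\infty$, then $W(E\cap N_x)=\infty$ for every $x\in D$, by Lemma \ref{l:local}. Thus \eqref{e:avoid} shows that
\begin{equation}\label{e:full}
\II_z(E)=\infty\quad\Longrightarrow\quad\wh R^E_h=h\text{ on }D .
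\end{equation}

Suppose that $\xi$ is minimal. By \eqref{e:full}, a minimally thin set has $\II_z(E)<\infty$. Conversely, let $\II_z(E)<\infty$ and take $N\subset N_{x_0}$. By Lemma \ref{l:local} and \eqref{e:avoid}, $\wh R^{E\cap N}_h(x_0)<h(x_0)$, so $E\cap N$ is minimally thin. The set $E\setminus N$ is minimally thin by Lemma \ref{l:away}(1), and hence so is $E$. This proves (2). Since $D$ itself is not minimally thin, it also shows that $\II_z(D)=\infty$ whenever a minimal point is associated with $z$.

Now suppose that $\II_z(D)=\infty$, and let $\xi$ be any point associated with $z$. By Lemma \ref{l:local} and \eqref{e:full}, $\wh R_h^{D\cap N}=h$ for every neighborhood $N$ of $z$. Given an open set $U$ with compact closure in $D$, choose $N$ disjoint from $\overline U$. Then for $x\in U$,
$$
h(x)\ge\E_x[h(X_{\tau_U});\tau_U<\tau_D]\ge\wh R^{D\cap N}_h(x)=h(x).
$$
So $h$ is harmonic, and $h=\int M_D(\cdot,\xi')\,\nu(d\xi')$ for a probability measure $\nu$ on the minimal boundary.

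Let $N_n$ be neighborhoods shrinking to $z$. By Fubini's theorem, for $\nu$-almost every $\xi'$ and all $n$ we have $\wh R^{D\cap N_n}_{M_D(\cdot,\xi')}=M_D(\cdot,\xi')$ almost everywhere. Both sides are excessive, so they agree everywhere. By Lemma \ref{l:away}(1), such a $\xi'$ cannot be associated with a point other than $z$. It is therefore associated with $z$, and by Lemma \ref{l:away}(2) there is only one such minimal point. Hence $\nu$ is a point mass and $\xi$ is that minimal point. This proves (1).

Finally, under weak scaling \eqref{e:jPhi} gives $\TT(B_r)\asymp1/j(r)$ and $\int_t^{2R}j(r)\,dr/r\asymp j(t)$ for $t\le R$. Measures with comparable tails give comparable integrals to a non-decreasing function, such as $\Delta_E(\cdot\wedge R)$. This yields the form \eqref{e:test}. \qed

\section{Hardy inequality and integral tests}\label{s:int}

The link between Theorem \ref{t:main} and Hardy inequalities is the following.

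\begin{lemma}\label{l:energy}
Let $E\subset D$ be Borel and $t>0$. There is $v\in\FF_{D_t}$ such that $v=s_t$ almost everywhere on $E$ and $\EE(v,v)\le\Delta_E(t)$.
\end{lemma}

\pf Let $v(x)=\E_x[(\tau_{D_t}-T_E)^+]$ on $D_t$, and $v=0$ elsewhere. Then $v=s_t$ almost everywhere on $E$. Let $(P_u)$ be the semigroup killed on leaving $D_t$. We have $P_uv\le v\le s_t$ and $s_t-P_us_t\le u$. Therefore
$$
\frac1u\langle v-P_uv,v\rangle\le\frac1u\langle v-P_uv,s_t\rangle=\frac1u\langle v,s_t-P_us_t\rangle\le\int v=\Delta_E(t).
$$
Let $u\downarrow0$. \qed

\noindent{\bf Proof of Theorem \ref{t:int}:} By \eqref{e:GM}, $G_D(\cdot,x_0)M_D(\cdot,z)\asymp\omega$ on $D\cap N_{x_0}$.

(1) Take $N\subset N_{x_0}$ on which the Hardy inequality holds. Lemma \ref{l:energy} gives $\Delta_{E\cap N}(t)\ge c\int_{E\cap N}s_t^2V$. Hence $\int_{E\cap N}\omega V\le cW(E\cap N)$, which is finite by Theorem \ref{t:main} and Lemma \ref{l:local}.

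(2) Suppose that the integral is finite for some $N$, which we may take inside $N_{x_0}$. We have $\delta_D\le\rho$ if $z\in\partial D$, and $\delta_D\le\rho+c$ if $z=\infty$. So there is a neighborhood $N'$ with the following property: each Whitney cube $Q$ meeting $N'$ lies in $N$, and its circumscribed ball $\overline B(x,r)$ satisfies $r\le\frac34\rho(x)$ and $4\rho(x)\le R$.

For $y\in Q$ we have $s(y,r)\asymp\Phi(r)\asymp\Phi(\delta_D(y))$. Averaging the bound of Lemma \ref{l:ball} over $y\in Q$ gives
$$
W(Q)\le c\int_Q\frac{\omega(y)}{\Phi(\delta_D(y))}\,dy .
$$
By subadditivity $W(E\cap N')<\infty$, so $E$ is minimally thin. \qed

We next show that $V_U$ satisfies a Hardy inequality without any geometric assumption on $U$. For fractional Sobolev energies, Hardy inequalities in arbitrary open sets, with a capacitary distance in place of $\delta_U$, are proved in \cite{CFX}. Our argument is different. It applies the ground state method \cite{Fi,BDK} to $\sqrt{s_U}$.

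Under weak scaling, the heat kernel estimates of \cite{CK} (see \cite[Section 2]{KSV2} for the local case) imply
\begin{equation}\label{e:hk}
p_t(x)\le c\,t\,j(|x|),\qquad p_{\Phi(r)}(x)\ge c^{-1}r^{-d}\qquad\text{for }t>0,\ |x|\le2r,\ r\le R_0 .
\end{equation}

\begin{prop}\label{p:hardy}
Suppose that weak scaling holds. There is $c>0$ such that for every open set $U$ contained in a ball of radius $r\le R_0$,
$$
\EE(f,f)\ge c\int_Uf^2V_U\,dx,\qquad f\in\FF_U .
$$
\end{prop}

\pf Put $s=s_U$ and $g(x)=\int(\sqrt{s(y)}-\sqrt{s(x)})^2J(y-x)\,dy$. For $a,b>0$ and real $f_1,f_2$,
$$
(a-b)\Big(\frac{f_1^2}a-\frac{f_2^2}b\Big)+(\sqrt a-\sqrt b)^2\Big(\frac{f_1^2}a+\frac{f_2^2}b\Big)
=2(\sqrt a-\sqrt b)\Big(\frac{f_1^2}{\sqrt a}-\frac{f_2^2}{\sqrt b}\Big)\le2(f_1-f_2)^2 .
$$
Let $f\in C_c^\infty(U)$. Take $a=s(x)+\eps$, $b=s(y)+\eps$, $f_1=f(x)$ and $f_2=f(y)$, and integrate against $\frac12J(x-y)\,dx\,dy$. The function $\varphi=f^2/(s+\eps)$ lies in $\FF_U$, so $\EE(s,\varphi)=\int\varphi$. Letting $\eps\to0$, Fatou's lemma gives
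\begin{equation}\label{e:gs}
\int_Uf^2\,\frac{1+g}s\,dx\le2\,\EE(f,f).
\end{equation}
This extends to $f\in\FF_U$ by density.

Fix $x\in U$ and $t>0$, and let $p=\P_x(\tau_U\le t)$. We have $s(x)\le t+\E_x[s(X_t);t<\tau_U]$. Minkowski's inequality and \eqref{e:hk} give
$$
\sqrt{s(x)}\le\sqrt t+\sqrt{(1-p)s(x)}+\sqrt{c\,t\,g(x)} .
$$
Since $1-\sqrt{1-p}\ge p/2$, it follows that $p^2/t\le c(1+g(x))/s(x)$. Take the supremum over $t$ and use \eqref{e:gs}. \qed

\noindent{\bf Proof of Theorem \ref{t:free}:} Write $V=V_D+1/\Phi(\rho)$.

(1) Clearly $V_{D_t}\ge V_D$ on $D_t$. Also $V_{D_t}\ge c/\Phi(t)$, by \eqref{e:pruitt} and Markov's inequality. Lemma \ref{l:energy} and Proposition \ref{p:hardy} give
$$
\Delta_E(t)\ge c\int_Es_t(x)^2\Big(V_D(x)+\frac1{\Phi(t)}\Big)dx .
$$
Integrate over $I_z$ against $j(t)\,dt/t$. The left side has a finite integral by \eqref{e:test}. On the right, for each $x\in E\cap N$ keep only $2\rho(x)\le t\le4\rho(x)$. There $s_t(x)\ge s(x,\rho(x))$, and \eqref{e:free} follows.

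(2) We first note that, with $\rho=\rho(x)$,
\begin{equation}\label{e:omega}
\omega(x)\asymp j(\rho)\,s(x,\rho)^2,\qquad x\in D\cap N .
\end{equation}
The lower bound comes from the radii $t\ge2\rho$. For the upper bound, Lemma \ref{l:exit}, \eqref{e:jPhi} and $2\delta_2<2\le d$ give
$$
\omega(x)\le\sum_kj(2^k\rho)\,s(x,2^{k+2}\rho)^2\le c\,\frac{s(x,\rho)^2}{\Phi(\rho)^2}\sum_k\frac{\Phi(2^k\rho)}{(2^k\rho)^d}\le c\,j(\rho)s(x,\rho)^2,
$$
where the sums run over $k\ge0$ with $2^k\rho\le R$.

Let $B=B(x,r)\subset N$ be an $\eta$-Whitney ball. From here on, constants may depend on $\eta$. We claim that $V\ge c/\Phi(r)$ on $D\cap B$. This is clear if $r\ge\eta\rho(x)$. Otherwise $\theta(x,r)\le1-\eta$, and so
$$
\eta\,\TT(B)\le\int_B\E_y[(\tau_B-\tau_D)^+]\,dy\le c\,\Phi(r)\int_B\P_y(\tau_D<\tau_B)\,dy .
$$
Since $\P_y(\tau_B>L\Phi(r))\le c/L$, we get $\int_B\P_y(\tau_D\le L\Phi(r))\,dy\ge cr^d$ for a large $L=L(\eta)$. By the Markov property at time $\Phi(r)$ and \eqref{e:hk}, $\P_y(\tau_D\le(L+1)\Phi(r))\ge c$ for every $y\in B$. The claim follows.

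Next, $\int_{D\cap B}s(y,r)\,dy\ge c\,\TT(D\cap B)\ge c\,r^d\Phi(r)$. By the claim and the Cauchy--Schwarz inequality,
$$
\int_{D\cap B}s(y,r)^2V(y)\,dy\ge c\,r^d\Phi(r).
$$
Let $F=D\cap\overline B(x,5r)$. Lemma \ref{l:ball} gives $W(F)s(y,r)^2\le c\,r^d\Phi(r)\omega(y)$ for $y\in D\cap B$. Multiplying by $V(y)$ and integrating, we obtain
\begin{equation}\label{e:5B}
W(F)\le c\int_{D\cap B}\omega V\,dy .
\end{equation}

Among the balls that make up $E$, keep those meeting a small neighborhood $N'$ of $z$. They lie in $N$. Group them by the dyadic size of $\rho$ at their centers, and apply Vitali's covering lemma in each group. The selected balls have bounded overlap, and their five-fold enlargements cover $E\cap N'$. Summing \eqref{e:5B} and using \eqref{e:omega} and \eqref{e:free} gives $W(E\cap N')<\infty$. So $E$ is minimally thin. \qed

\begin{remark}\label{r:ex}{\rm
(a) Every $x\in D\cap N$ is the center of an $\eta$-Whitney ball if $\eta$ is small. Among the radii $2^{-k}\rho(x)/20$, $k\ge0$, take the smallest $r$ with $\theta(x,r)\le1/2$, or take $r=\rho(x)/20$ if there is none. This is possible because $\theta(x,r)=1$ for $r\le\delta_D(x)$. By \eqref{e:pruitt}, $\theta(x,r)\ge c\,\theta(x,r/2)\ge c/2$.

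(b) The Hardy inequality cannot simply be deleted from \cite[Theorem 1.3(1)]{KSV3}. Let $X$ be isotropic $\alpha$-stable with $1<\alpha<2$ and $d\ge2$. For $n\ge2$ let $U_n=B(2^{-n}e_d,4^{-n})$, and let $P_n$ be a finite $\eps_n$-net of $U_n\cap\{x_d=2^{-n}\}$. The set $D=\{x_d>0\}\setminus\bigcup_nP_n$ is $\kappa$-fat and differs from the half-space by a polar set.

Take $z=0$. By Lemma \ref{l:ball} and \eqref{e:omega} in the half-space, $W(U_n)\le c\,2^{-n(d-\alpha)}$. So $E=D\cap\bigcup_nU_n$ is minimally thin at $0$, whatever the $\eps_n$ are. However, $\int_{U_n}\delta_D^{-\alpha}\,dx\to\infty$ as $\eps_n\to0$, while $G_D$ and $M_D$ do not change. Hence the integral with weight $\delta_D^{-\alpha}$ diverges if the $\eps_n$ are small enough.}
\end{remark}

\section{Minimal thinness in smooth open sets and cones}\label{s:smooth}

To make the tests explicit we need the boundary decay of $s(x,r)$. It is known for isotropic processes in $C^{1,1}$ sets \cite{BGR2}. For symbols comparable to a power of $|\xi|$, see \cite{GR} and the references there. We derive it from Corollary \ref{c:exit}, without constructing barriers.

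Let $e$ be a unit vector and $\bH_a=\{y:y\cdot e>a\}$.

\begin{lemma}\label{l:slab}
For $a\in\R$, $b>0$ and $B=B(x,t)$,
$$
\TT(\bH_a\cap B)-\TT(\bH_{a+b}\cap B)\le\frac bt\,\TT(B(x,2t)).
$$
\end{lemma}

\pf As in \eqref{e:Delta}, the left side can only increase when $B$ is enlarged. Put $f(a)=\TT(\bH_a\cap B(x,2t))$. For each integer $0\le k\le t/b$, replace $B$ by $B(x+kbe,2t)$ and translate by $-kbe$. This bounds the left side by $f(a-kb)-f(a-kb+b)$. There are more than $t/b$ such bounds, and their sum telescopes to at most $\TT(B(x,2t))$. \qed

\begin{prop}\label{p:dini}
Let $x\in D$ and $\delta=\delta_D(x)\le r\le R_0$. Let $\bH$ be an open half-space with $\delta_\bH(x)=\delta$. Let $\ell>0$ be non-decreasing with $\int_0^{2r}\ell(t)\,dt/t\le L$. Suppose that for $0<t\le r$, every point of $B(x,t)$ belonging to exactly one of $D$ and $\bH$ lies within $t\ell(t)$ of $\partial\bH$. Then
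$$
s(x,r)\asymp\sqrt{\Phi(\delta)\Phi(r)},
$$
with constants depending only on $L,d,j,\gamma,R_0$.
\end{prop}

\pf By Lemma \ref{l:slab}, \eqref{e:Phi} and \eqref{e:pruitt},
$$
\TT\big((D\cup\bH)\cap B(x,t)\big)-\TT\big(D\cap\bH\cap B(x,t)\big)\le2\ell(t)\,\TT(B(x,2t))\le c\,\ell(t)/j(t).
$$
The $\mu$-integral of the right side over $(0,r)$ is at most $c\sum_{k\ge0}\ell(2^{-k}r)\le cL$. Corollary \ref{c:exit}, applied to $D\cap\bH\subset D\cup\bH$, reduces the claim to the case $D=\bH$.

For any open set we have $s(x,r)\asymp\E_x[\tau_D\wedge\Phi(r)]$. Indeed, Lemma \ref{l:exit} gives
$$
\E_x[\tau_D\wedge\Phi(r)]\le s(x,r)+\Phi(r)\,\P_x\big(X_{\tau_{D\cap B(x,r)}}\notin B(x,r)\big)\le c\,s(x,r),
$$
and the Markov property gives $s(x,r)\le\E_x[\tau_D\wedge\Phi(r)]+c\,\Phi(r)\P_x(\tau_D>\Phi(r))$.

For a symmetric pure jump L\'evy process on the line with infinite L\'evy measure $\nu$, the probability of staying positive up to time $t$ when started from $\delta>0$ is comparable to
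$$
1\wedge\Big(t\int\big(1\wedge u^2/\delta^2\big)\,\nu(du)\Big)^{-1/2},
$$
with absolute constants; see \cite{KMR} and \cite[Section 2]{BGR2}. Apply this to the component of $X$ normal to $\partial\bH$. By \eqref{e:J} and \eqref{e:Phi}, we get $\P_x(\tau_\bH>t)\asymp1\wedge\sqrt{\Phi(\delta)/t}$. Integrating over $0<t<\Phi(r)$ finishes the proof. \qed

\noindent{\bf Proof of Corollary \ref{c:smooth}:} In each case $D\cap B_r$ contains a ball of radius $cr$ for all small $r$ (all large $r$ if $z=\infty$). So $\II_z(D)=\infty$ by \eqref{e:test}. Write $\delta=\delta_D(x)$ and $\rho=\rho(x)$. For $x\in D$ near $z$ we have $\delta\le c\rho$, and we claim that
\begin{equation}\label{e:decay}
s(x,\rho)^2\asymp\Phi(\delta)\Phi(\rho).
\end{equation}
Fix a small $\eps>0$. If $\delta\ge\eps\rho$, the claim follows from \eqref{e:pruitt}. Otherwise let $p$ be a boundary point nearest to $x$, and let $\bH$ be the tangent half-space at $p$ containing $x$. Then $B(x,t)\subset D\cap\bH$ for $t\le\delta$, and $B(x,t)\subset B(p,2t)$ for $t\ge\delta$.

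In case (i), apply Proposition \ref{p:dini} with $r=\eps\rho$ and $\ell(t)=c\,\ell_0(ct)$. In case (iii) we have $|p|\asymp\rho$, and by dilation the proposition applies with $r=\eps\rho$ and $\ell(t)=c\,\ell_0(ct/\rho)$.

In case (ii), if $x_d\ge2$, then \eqref{e:decay} follows by comparing $D$ with the two given half-spaces. If $x_d<2$, put $x'=x+2e_d$. The argument of case (i) gives $s(x,1)\asymp\sqrt{\Phi(\delta)}$. Corollary \ref{c:ratio} gives
$$
\frac{s(x,\rho)}{s(x,1)}\asymp\frac{s(x',\rho)}{s(x',1)}\asymp\sqrt{\Phi(\rho)} .
$$
This proves \eqref{e:decay}.

By \eqref{e:GM}, \eqref{e:omega} and \eqref{e:decay}, $G_D(x,x_0)M_D(x,z)\asymp\Phi(\delta)\rho^{-d}$ near $z$. In all three cases $|B(x,2\delta)\setminus D|\ge c\delta^d$ for $x$ near $z$, so $\int_{D^c}J(y-x)\,dy\ge c/\Phi(\delta)$. Since
$$
\EE(v,v)\ge\int_Dv(x)^2\int_{D^c}J(y-x)\,dy\,dx,\qquad v\in\FF_D,
$$
the function $1/\Phi(\delta_D)$ is a Hardy weight at $z$. The corollary now follows from Theorem \ref{t:int}. \qed

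\end{document}
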